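# Oracle Confidence Intervals for Causal Effects with Invalid Instruments at the Sharp Separation Level

Claude

*Autonomous unpublished manuscript*

**Summary.** The high dimensional theory of two-stage hard thresholding (TSHT) requires distinct Wald ratios to be about $\sqrt{\log p_z}$ standard errors apart, where $p_z$ is the number of candidate instruments. Even then, its confidence interval need not have the oracle width. We determine how much separation is needed. Let $L$ instruments be relevant, let the valid ones win the plurality vote by a margin $m$, and let distinct ratios be $\tau$ standard errors apart. If $\tau\to\infty$ and $\tau^2\ge(8+c_0)\log(L/m^2)$ for some $c_0>0$, we construct a valid interval that is asymptotically no wider than the oracle two-stage least squares interval, in both low and high dimensions. If $L/m^2\to\infty$ and $\tau^2\le(8-c_0)\log(L/m^2)$, no estimator is uniformly consistent. Bounded $\tau$ also rules out the oracle width. In particular, when $m\ge\sqrt L$ any diverging separation suffices, although many instruments may then be misclassified.

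## 1. Introduction

### 1.1. Motivation: Separating Invalid Instruments

Instrumental variables (IV) analyses often start from many candidate instruments, some of which may affect the outcome directly or be confounded. Each relevant candidate identifies a Wald ratio. The valid candidates share one ratio, which is the causal effect. Under the plurality rule they form the largest cluster of equal ratios.

Guo, Kang, Cai and Small [2018] select this cluster by TSHT with voting and then treat it as known. Their high dimensional result (Theorem 3, in the numbering of arXiv:1603.05224) has two limitations. First, their assumption (IN3) places distinct ratios far enough apart for every instrument to be classified correctly. Second, the interval is not guaranteed to attain the oracle width that they obtain in fixed dimension. In their discussion they suggest that (IN3) is probably necessary, and they leave open whether it can be weakened. This paper answers that question and obtains the oracle width.

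### 1.2. Prior Work

Oracle results for invalid IVs usually rest on consistent selection. Windmeijer et al. [2021] treat a fixed number of instruments. Fan and Wu [2020] allow many candidates, with a fixed number of relevant ones. Lin et al. [2024] allow many weak instruments, fewer than the sample size, under a separation condition that yields exact selection.

Kang et al. [2022] and Guo [2023] give intervals that tolerate selection errors, but these do not have the oracle width. Without any separation, a constant fraction of contaminated coordinates allows only a logarithmic gain from averaging, already in the Gaussian sequence model [Kotekal and Gao, 2024].

The closest work in spirit is Burman, Datta and Ogburn [2026], who prove asymptotic normality of a smoothed mode without a selection step. Their number of instruments and their gaps are fixed, so each invalid instrument is eventually far from the valid ones. To our knowledge, no earlier result gives the oracle width in a regime where misclassification is unavoidable.

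We borrow several tools:

- corrected scores with imaginary noise [Stefanski, 1989; Novick and Stefanski, 2002];
- minimum distance fitting of mixtures [Chen, 1995];
- the stability of separated point masses, familiar from super-resolution [Moitra, 2015];
- debiasing [Javanmard and Montanari, 2014], and the selection of controls that predict the regressors of interest [Belloni et al., 2014].

### 1.3. Our Contributions

First, we weaken the separation from order $\sqrt{\log p_z}$ to any diverging level above $\sqrt{(8+c_0)\log(L/m^2)}$. The method estimates how much each cluster leaks into its neighbours and subtracts that amount.

Second, we obtain the oracle width in high dimensions. We use the sparsity condition of Guo et al. [2018], assume no sparsity of the precision matrix, and drop their global strength assumption (R3).

Third, we prove that both the constant 8 and the divergence of $\tau$ are necessary. We also show that if the invalid ratios are not separated from one another, a logarithm is needed even when the margin is large.

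Section 2 gives the model, Section 3 the procedure and Section 4 the theory. Section 5 discusses limitations. Proofs are in Appendices A and B.

## 2. Model

### 2.1. Models and Instrumental Variables Assumptions

We observe $n$ i.i.d. copies of an outcome $Y_i$, an exposure $D_i$, and a vector $W_i=(Z_i,X_i)\in\mathbb R^p$ of $p_z\ge2$ candidate instruments and the covariates. They satisfy

$$Y_i=D_i\beta+Z_i^\top\pi+X_i^\top\phi+e_i,\qquad D_i=Z_i^\top\gamma+X_i^\top\psi+\epsilon_{i2}.$$

The reduced form is $(Y_i,D_i)=W_i^\top\theta+(\epsilon_{i1},\epsilon_{i2})$, where $\theta$ is $p\times2$ and $\epsilon_{i1}=e_i+\beta\epsilon_{i2}$. The row of $\theta$ for instrument $j$ is $\theta_j=(\Gamma_j,\gamma_j)$, with $\Gamma_j=\beta\gamma_j+\pi_j$.

Let $\mathcal S=\{j:\gamma_j\ne0\}$, $L=|\mathcal S|$ and $\mathcal V=\{j\in\mathcal S:\pi_j=0\}$. Let $s$ be the largest of the numbers of nonzero entries of $\pi,\phi,\gamma,\psi$. Write $\Sigma=E(W_iW_i^\top)$ and $\Omega=\Sigma^{-1}$.

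Everything may depend on $n$, except for a constant $M$. We keep the following assumptions of Guo et al. [2018].

- **(R1)** The eigenvalues of $\Sigma$ lie in $[1/M,M]$, and $W_i$ has sub-Gaussian norm at most $M$.
- **(R2)** The reduced-form errors are $N(0,\Theta)$ and independent of $W_i$. The eigenvalues of $\Theta$ lie in $[1/M,M]$.
- **(S)** $\sqrt L\,s\log p/\sqrt n\to0$.
- **(IN2)** $\delta_{\min}=\min_{j\in\mathcal S}|\gamma_j|\gg\sqrt{\log p_z/n}$.

Put $\sigma(b)^2=(1,-b)\Theta(1,-b)^\top$ and $\sigma=\sigma(\beta)$. Our benchmark is

$$\mathrm{SE}_{\rm or}^2=\frac{\sigma^2}{n\,\gamma_{\mathcal V}^\top(\Omega_{\mathcal V\mathcal V})^{-1}\gamma_{\mathcal V}}. \tag{1}$$

By the Schur complement formula, this is the variance of oracle two-stage least squares (TSLS) in equation (19) of Guo et al. [2018].

### 2.2. Plurality Margin and Separation

For $j\in\mathcal S$ let $\beta_j=\Gamma_j/\gamma_j$. A *cluster* is a maximal set of relevant instruments with the same ratio. We measure distances in units of

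$$h=\max_{l\in\mathcal S}\sigma(\beta_l)\cdot\max_{j\in\mathcal S}\frac{\sqrt{\Omega_{jj}/n}}{|\gamma_j|},$$

which bounds the asymptotic standard error of every Wald ratio.

- **(IN1-$m$)** We have $|\mathcal V|\ge m\ge1$, and every other cluster has at most $|\mathcal V|-m$ members.
- **(IN3-$\tau$)** If $j,l\in\mathcal S$ and $\beta_j\ne\beta_l$, then $|\beta_j-\beta_l|\ge\tau h$.

The case $m=1$ is exactly the plurality rule. When $Y$ and $D$ are scaled so that $\det\Theta=1$, assumption (IN3) of Guo et al. [2018] implies (IN3-$\tau$) with $\tau=12\sqrt{\log p_z}$.

## 3. Confidence Interval Estimation via Corrected Voting

The inputs are $\tau$, a small constant $\eta>0$, and a slowly vanishing fraction $r$. Set

$$T=(1-\eta)\tau,\qquad R=\sqrt T,\qquad \rho=\sqrt{(\log p_z)/r}.$$

If a step below is undefined, we report the whole real line.

### 3.1. Reduced-Form Estimators

Split the data into a pilot sample of size $n_0=\lceil rn\rceil$ and a main sample of size $n_1=n-n_0$.

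**Pilot sample.** Let $\widehat\Sigma_0$ be its Gram matrix and let $\lambda=\sqrt{\log p/(rn_0)}$. The two columns of $\theta^{\rm L}$ minimize $\|y-Wu\|_2^2/n_0+2\lambda\|u\|_1$ for $y=Y$ and $y=D$. Let $\widehat\Theta$ be the second moment matrix of the residuals, and define $\widehat\sigma(b)$ from $\widehat\Theta$ as in Section 2.1.

For $j\le p_z$, let $\widehat u_j$ minimize $u^\top\widehat\Sigma_0u$ subject to $\|\widehat\Sigma_0u-I_{\cdot j}\|_\infty\le\lambda$. Put

$$\widetilde\theta_j=(\widetilde\Gamma_j,\widetilde\gamma_j)=\theta_j^{\rm L}+\widehat u_j^\top W^\top\{(Y,D)-W\theta^{\rm L}\}/n_0 .$$

Define $\widehat{\mathcal S}=\{j:|\widetilde\gamma_j|>\sqrt{\log p_z/(rn_0)}\}$ and $\widetilde\beta_j=\widetilde\Gamma_j/\widetilde\gamma_j$.

**Main sample.** Let $\widehat\Sigma$ be its Gram matrix, and start from $J=\widehat{\mathcal S}$. For $l\notin J$ let $c_l=(\widehat\Sigma_{JJ}^{-1}\widehat\Sigma_{Jl})_{\widehat{\mathcal S}}$. While some $l$ has

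$$\|c_l\|_2^2>|\widehat{\mathcal S}|\log p/(rn),$$

add the first such $l$ to $J$ and recompute. Then regress $(Y,D)-W_{J^c}\theta^{\rm L}_{J^c}$ on $W_J$ by least squares. Denote the coefficients for $j\in\widehat{\mathcal S}$ by $\widehat\theta_j=(\widehat\Gamma_j,\widehat\gamma_j)$, and set

$$Q=(\widehat\Sigma_{JJ}^{-1})_{\widehat{\mathcal S}\widehat{\mathcal S}},\qquad \widehat h=\max_{l\in\widehat{\mathcal S}}\widehat\sigma(\widetilde\beta_l)\cdot\max_{j\in\widehat{\mathcal S}}\frac{\sqrt{Q_{jj}/n_1}}{|\widetilde\gamma_j|}.$$

### 3.2. Corrected Scores

The rescaled ratio $t_j=\beta_j/\widehat h$ has the raw estimate $x_j=\widehat\Gamma_j/(\widehat h\widehat\gamma_j)$. For an entire function $F$, we estimate $F(t_j)$ by

$$[F]_j=E_\zeta\left[F\left(\frac{\widehat\Gamma_j+i\zeta_{j1}}{\widehat h(\widehat\gamma_j+i\zeta_{j2})}\right)\ \Big|\ |\zeta|\le\rho/4\right].$$

Here $\zeta\sim N(0,I_2)$ and $(\zeta_{j1},\zeta_{j2})^\top=(Q_{jj}\widehat\Theta/n_1)^{1/2}\zeta$. The imaginary noise cancels the bias caused by the sampling noise, up to a negligible error. The score is real whenever $F$ is real on $\mathbb R$.

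We also apply this to the function $k$ with values in $L^2(\mathbb R)$ given by

$$k(t)(y)=\{2/(\pi R^2)\}^{1/4}e^{-(y-t)^2/R^2}.$$

For real $t,t'$ we have $\langle k(t),k(t')\rangle=e^{-(t-t')^2/(2R^2)}$. Write $k\nu=\int k\,d\nu$.

Let $\mathcal M$ be the set of signed measures on $\mathbb R$ with at most $|\widehat{\mathcal S}|$ atoms, any two at least $T$ apart, and no other mass. We will fit such measures by minimum distance. Minimizers exist for large $n$, because Lemma 4 below bounds the masses and an atom escaping to infinity can be deleted.

### 3.3. Plurality Voting

For $b$ in the grid $\eta T\mathbb Z$, let $N(b)=\#\{j\in\widehat{\mathcal S}:|x_j-b|\le\eta T\}$. Call $b$ a *candidate* if

$$N(b)\ge(1-T^{-1/2})\max_{b'}N(b').$$

Let $I_b=[b-T/2,b+T/2]$, and let $C_b$ be the convolution of $1_{I_b}$ with the $N(0,1/(1-\eta))$ density. Let $\widehat\nu_b$ minimize $\|\sum_j[k]_j-k\nu\|$ over those $\nu\in\mathcal M$ that have no atom $t$ with $2\eta T<|t-b|<(1-2\eta)T$. The corrected vote is

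$$\mathrm{Vote}(b)=\sum_{j\in\widehat{\mathcal S}}[C_b]_j-\int(C_b-1_{I_b})\,d\widehat\nu_b .$$

The integral estimates the net leakage across the ends of $I_b$. Let $\widehat b$ be a candidate with the largest vote.

### 3.4. Point Estimate, Standard Error, and Confidence Interval

Let $\widehat{\mathcal V}=\{j\in\widehat{\mathcal S}:\widetilde\beta_j/\widehat h\in I_{\widehat b}\}$. This set is used only for weighting, and it may contain many invalid instruments. Put $w_{\widehat{\mathcal V}}=(Q_{\widehat{\mathcal V}\widehat{\mathcal V}})^{-1}\widetilde\gamma_{\widehat{\mathcal V}}$, with $w_j=0$ elsewhere, and

$$\widehat f=\sum_jw_j\widetilde\gamma_j[k]_j .$$

Let $\widehat\nu$ minimize $\|\widehat f-k\nu\|$ over $\mathcal M$. Let $\widehat t$ be its atom nearest to $\widehat b$, and let $\widehat a$ be the mass of that atom. Define

$$\widehat\beta=\widehat h\left\{\widehat t+\frac{R^2\langle\widehat f-k\widehat\nu,\,k'(\widehat t)\rangle}{\widehat a}\right\},\qquad \widehat{\mathrm{SE}}^2=\frac{\widehat\sigma(\widehat\beta)^2}{n_1\,w^\top\widetilde\gamma}.$$

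The confidence interval is $\widehat\beta\pm z_{1-\alpha/2}\widehat{\mathrm{SE}}$.

## 4. Theoretical Results

### 4.1. Oracle Inference Above the Threshold

Assume that, for a fixed $c_0\in(0,1]$,

$$\tau\to\infty\qquad\text{and}\qquad\tau^2\ge(8+c_0)\log(L/m^2). \tag{2}$$

Take $\eta=c_0/100$ and any $r\to0$ such that

$$r^3\min\left\{\tau^2,\ \frac{n\delta_{\min}^2}{\log p_z},\ \frac{n}{Ls^2\log^2p}\right\}\to\infty. \tag{3}$$

Such an $r$ exists by (S), (IN2) and (2). We first show that the vote locates the valid cluster.

**Lemma 1.** *Under (R1), (R2), (S), (IN2), (IN1-$m$), (IN3-$\tau$), (2) and (3), we have $P(|\widehat b-\beta/\widehat h|\le2\eta T)\to1$.*

**Theorem 1.** *Under the assumptions of Lemma 1,*

$$\frac{\widehat\beta-\beta}{\widehat{\mathrm{SE}}}\xrightarrow{d}N(0,1)\qquad\text{and}\qquad\widehat{\mathrm{SE}}\le\{1+o_P(1)\}\,\mathrm{SE}_{\rm or}.$$

*Hence the interval has asymptotic coverage $1-\alpha$ and is asymptotically no wider than the oracle interval.*

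The theorem holds along every sequence of models that satisfies the assumptions, so its conclusions are uniform. Three cases show its range.

| Plurality margin | Separation that suffices |
|---|---|
| $m=1$ | $\tau\to\infty$ and $\tau\ge\sqrt{(8+c_0)\log L}$ |
| $m=L^\vartheta$, $0<\vartheta<1/2$ | $\tau\to\infty$ and $\tau\ge\sqrt{(8+c_0)(1-2\vartheta)\log L}$ |
| $m\ge\sqrt L$ | any $\tau\to\infty$ |

The first row covers the setting of Guo et al. [2018] with $p_z\to\infty$. The last row includes every case in which the valid instruments lead by a fixed fraction of $L$. There a neighbouring cluster overlaps the valid one in a fraction $2\Phi(-\tau/2)$ of its mass, where $\Phi$ is the standard normal distribution function. For slowly growing $\tau$, the number of ambiguous instruments can be $L^{1-o(1)}$.

### 4.2. Necessity of the Separation Conditions

Let $L\le p_z$ and $L^3\log^2p=o(n)$. Let $\mathcal P_n$ consist of the models that satisfy (IN1-$m$) and (IN3-$\tau$), have at most $L$ relevant instruments, and have

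$$W_i\sim N(0,I_p),\quad\Theta=I_2,\quad\phi=\psi=0,\quad\gamma_j\in\{0,1\},\quad\operatorname{supp}(\pi)\subseteq\mathcal S .$$

These models satisfy (R1), (R2), (S) and (IN2) for a suitable $M$.

**Theorem 2.**

*(a) Suppose $\tau$ is bounded and $m\le L-2\lceil\sqrt L\rceil$. Then no interval has, uniformly over $\mathcal P_n$, both asymptotic coverage at least $1-\alpha$ and length at most $\{1+o_P(1)\}2z_{1-\alpha/2}\mathrm{SE}_{\rm or}$.*

*(b) Suppose $L/m^2\to\infty$ and $\tau^2\le(8-c_0)\log(L/m^2)$. Then there is a constant $b_*>0$ such that every estimator $\check\beta$ satisfies*

$$\liminf_n\sup_{\mathcal P_n}P(|\check\beta-\beta|\ge b_*/2)\ge1/2 .$$

*(c) Enlarge $\mathcal P_n$ by requiring (IN3-$\tau$) only for pairs containing a valid instrument. There is an absolute constant $c_1>0$ such that, if $L\to\infty$, $m\le L/2$ and $\tau^2\le c_1\log L$, every estimator satisfies*

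$$\liminf_n\sup P(|\check\beta-\beta|\ge L^{-1/3}n^{-1/2})\ge1/2 .$$

*This already holds over models whose oracle standard error is of order $(nL)^{-1/2}$.*

Theorem 1 and part (b) give a phase transition at $\tau^2=8\log(L/m^2)$. Above it, not knowing the valid instruments costs nothing relative to oracle TSLS. Below it, the effect cannot be estimated consistently.

## 5. Conclusion and Discussion

Guo et al. [2018] were right that a logarithmic separation is necessary under the bare plurality rule. The logarithm is needed to count the votes, and it disappears once the margin reaches $\sqrt L$. Estimating the effect at the oracle width then needs only $\tau\to\infty$.

Several limitations remain.

- The threshold is sharp in its leading constant and in the minimax sense. We do not treat the boundary $\tau^2\sim8\log(L/m^2)$.
- Theorem 1 uses the separation among invalid ratios that is part of (IN3). Theorem 2(c) shows that it cannot simply be dropped, but we do not know the sharp constant without it.
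- The oracle width means the TSLS benchmark (1). With a dense precision matrix, such classical variances need not be efficiency bounds [van de Geer, 2019].
- The proof uses Gaussian errors, the measure fits are not convex, and we have not studied finite-sample performance.

## A. Proofs of Theorems

### A.1. Notation and Preliminary Lemmas

Constants $c,C>0$ depend only on $M$ and $\eta$. Lemmas 2 to 4 are proved in Appendix B.

**Lemma 2.** *Let $E_j=\|\widetilde\theta_j-\theta_j\|_2$.*

*(i) We have $P(\widehat{\mathcal S}=\mathcal S)\to1$, $\max_{j\in\mathcal S}E_j=o_P(\delta_{\min})$ and $\widehat\Theta-\Theta\xrightarrow{p}0$. There is an event $\mathcal A$, determined by the pilot sample, with $P(\mathcal A)\to1$ and $E(E_j^21_{\mathcal A})\le C/n_0$ for all $j\in\mathcal S$.*

*(ii) Computed with $\mathcal S$ in place of $\widehat{\mathcal S}$, the matrix $Q$ depends only on the main design. With probability tending to one, $(2M)^{-1}I\preceq Q\preceq\{1+o(1)\}\Omega_{\mathcal S\mathcal S}$.*

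*(iii) Given the pilot sample and the main design, the law of $(\widehat\theta_j)_{j\in\mathcal S}$ is within total variation distance $o_P(1)$ of the Gaussian law with means $\theta_j$ and covariances $Q_{jl}\widehat\Theta/n_1$.*

We may therefore take $\widehat{\mathcal S}=\mathcal S$ and assume that the Gaussian law in (iii) holds exactly. Unless stated otherwise, we condition on the pilot sample and the main design.

The function $\sigma(\cdot)$ is $\sqrt M$-Lipschitz, and $\sigma(b)^2\ge(1+b^2)/M$. Hence $|\widetilde\beta_j-\beta_j|\le C\sigma(\beta_j)E_j/|\widetilde\gamma_j|$. On an event of probability tending to one, uniformly in $j\in\mathcal S$,

$$\widetilde\gamma_j/\gamma_j\to1,\qquad\widehat\sigma(\widetilde\beta_j)/\sigma(\beta_j)\to1,\qquad ch\le\widehat h\le\{1+o(1)\}h. \tag{4}$$

In particular, distinct $t_j$ are at least $T$ apart. Write $t_0=\beta/\widehat h$.

Regard $\theta_j$ as a column and set $\xi_j=(Q_{jj}\widehat\Theta/n_1)^{-1/2}(\widehat\theta_j-\theta_j)$. These are standard bivariate normal vectors with $\operatorname{Cov}(\xi_j,\xi_l)=\mathcal R_{jl}I_2$. Here $\mathcal R$ is the correlation matrix of $Q$, so $\|\mathcal R\|_{\rm op}\le C$.

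For $z\in\mathbb C^2$, the ratio of the two coordinates of $\theta_j+(Q_{jj}\widehat\Theta/n_1)^{1/2}z$, divided by $\widehat h$, equals $t_j+u_j(z)$, where

$$u_j(z)=\frac{\ell_j(z)}{1+\ell_j^\circ(z)},\qquad\ell_j(z)=\frac{(1,-\beta_j)(Q_{jj}\widehat\Theta/n_1)^{1/2}z}{\widehat h\gamma_j}.$$

The linear form $\ell_j^\circ$ has norm at most $C/(\sqrt n\delta_{\min})=o(1/\rho)$. The form $\ell_j$ has norm

$$v_j=\frac{\widehat\sigma(\beta_j)\sqrt{Q_{jj}/n_1}}{\widehat h|\gamma_j|}\le1+o(1).$$

Thus, uniformly in $j$ and $|z|\le\rho$,

$$|u_j(z)-\ell_j(z)|\le o(1)v_j|z|,\qquad|u_j(z)|\le\{1+o(1)\}v_j|z|. \tag{5}$$

Let $\mathcal E=\{\max_j|\xi_j|\le\eta\rho/10\}$. Since $P(|\xi_j|>x)=e^{-x^2/2}$ and $L\le p_z$, we have $P(\mathcal E)\to1$.

**Lemma 3.** *Let $\kappa=1-\eta/2$. Let $f_j$, $j\in\mathcal S$, be Hilbert space valued and holomorphic on a neighbourhood of $\{|z|\le\rho\}$. Suppose that $\|f_j(z)-f_j(0)\|\le A_je^{\kappa|z|^2/2}$ on that ball. Put $\bar f_j=E_\zeta[f_j(\xi_j+i\zeta)\mid|\zeta|\le\rho/4]$. Then, for large $n$,*

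$$E\Big[1_{\mathcal E}\Big\|\sum_j\{\bar f_j-f_j(0)\}\Big\|^2\Big]\le C\sum_jA_j^2 .$$

For $f_j(z)=F(t_j+u_j(z))$ we have $\bar f_j=[F]_j$. Direct calculation gives $\|k'(x+iy)\|\le R^{-1}e^{3y^2/R^2}$, and $\|k''(x)\|=\sqrt3/R^2$ for real $x$. So (5) and Lemma 3 imply, for weights $\omega_j$ that are fixed under our conditioning,

$$\Big\|\sum_j\omega_j\{[k]_j-k(t_j)\}\Big\|=O_P\Big\{R^{-1}\Big(\sum_j\omega_j^2v_j^2\Big)^{1/2}\Big\}. \tag{6}$$

**Lemma 4.** *Let $\nu,\nu'\in\mathcal M$ and $\Delta=\|k\nu-k\nu'\|$. Pair an atom of $\nu$ with an atom of $\nu'$ when they are within $T/4$. The convex hulls $H_q$ of the resulting pairs and singletons are more than $T/4$ apart. For large $n$, the following hold.*

*(i) If $G$ is differentiable near each $H_q$, then*

$$\Big|\int G\,d(\nu-\nu')\Big|\le C\Delta\Big\{\sum_q\sup_{H_q}(|G|+R|G'|)^2\Big\}^{1/2}.$$

*(ii) If $\nu$ has mass $a$ at $x$ and $\Delta\le c|a|$, then $\nu'$ has an atom $x'$ of mass $a'$ with $|a-a'|\le C\Delta$ and $|x-x'|\le CR\Delta/|a|$.*

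### A.2. Proof of Lemma 1

Put $c_*=8/(8+c_0)$, so that $c_*<1-11\eta$. By (2),

$$L\le m^2e^{c_*\tau^2/8}\le|\mathcal V|^2e^{c_*\tau^2/8}. \tag{7}$$

Call a grid point *central* if it is within $2\eta T$ of some $t_j$. Let $b_0$ be a grid point nearest to $t_0$.

**Step 1. With probability tending to one, $b_0$ is a candidate and every candidate is central.**

On $\mathcal E$ we have $|x_j-t_j|\le\{1+o(1)\}|\xi_j|$. The following three facts hold with probability tending to one.

(F1) Fewer than $|\mathcal V|/T$ valid instruments have $|x_j-t_0|>\eta T/2$. This follows from Markov's inequality.

(F2) For every $b$, at most $C(1+|\mathcal V|/T^2)$ of the instruments counted in $N(b)$ have $|t_j-b|>2\eta T$.

Indeed, Gaussian concentration and a union bound show that every cluster has $\sum_j|\xi_j|^2\le C(|\mathcal V|+\log L+T^2)$. By (7), this is at most $C(|\mathcal V|+T^2)$. An instrument of the kind in (F2) has $|x_j-t_j|\ge|t_j-b|/2$. So a cluster at $t$ contributes at most $C(|\mathcal V|+T^2)/(t-b)^2$ of them. Summing over the $T$-separated clusters gives (F2).

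(F3) If $|\mathcal V|\le T$, each count $N(b)$ involves only one cluster. In this case (7) and a union bound give $\max_j|x_j-t_j|<(1/2-\eta)T$, because $(1-2\eta)^2(1-\eta)^2>c_*$.

If $|\mathcal V|\le T$, then (F1) and (F3) give $N(b_0)=|\mathcal V|=\max_bN(b)$. If $|\mathcal V|>T$, then $N(b_0)\ge(1-1/T)|\mathcal V|$ and $\max_bN(b)\le(1+C/T)|\mathcal V|$. In both cases $b_0$ is a candidate.

If $|\mathcal V|\ge\sqrt T$, a candidate has $N(b)\ge|\mathcal V|/2$, so it is central by (F2). If $|\mathcal V|<\sqrt T$, a candidate has $N(b)=|\mathcal V|$. By (F3) and plurality, it counts the valid cluster, so it is central by (F1).

**Step 2. The votes at central points have uniform error $o_P(m)$.**

Let $\nu=\sum_j\delta_{t_j}$. For central $b$, this measure is feasible in the definition of $\widehat\nu_b$. So (6) gives

$$\max_{b\ \rm central}\|k\widehat\nu_b-k\nu\|\le2\Big\|\sum_j[k]_j-k\nu\Big\|=O_P(\sqrt L/R). \tag{8}$$

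Let $d_b(t)$ be the distance from $t$ to the ends of $I_b$. For real $t$ and complex $u$,

$$|C_b(t+u)-1_{I_b}(t)|\le Ce^{(1-\eta)|u|^2/2}\,e^{-(1-\eta)d_b(t)^2/4}. \tag{9}$$

To see this, note that the left side is the modulus of an integral of the normal density at $y+u$, over a subset of $\{|y|\ge d_b(t)\}$. Then use $(\operatorname{Im}u)^2-(y+\operatorname{Re}u)^2\le|u|^2-y^2/2$. By Cauchy's estimate, $|C_b'(t)|$ obeys the bound (9) with $u=0$.

Now decompose

$$\mathrm{Vote}(b)-\nu(I_b)=\sum_j\{[C_b]_j-C_b(t_j)\}+\int(C_b-1_{I_b})\,d(\nu-\widehat\nu_b).$$

For central $b$, all atoms of both measures have $d_b\ge d:=(1/2-2\eta)T$. The same holds on the hulls in Lemma 4, since a pair is too short to cross the excluded zone.

Apply Lemma 3 to the first term with $A_j=Ce^{-(1-\eta)d_b(t_j)^2/4}$. For each $j$, the sum of $A_j^2$ over central $b$ is at most $Ce^{-(1-\eta)d^2/2}$. Summing second moments over $b$ shows that the first term is uniformly $O_P(\sqrt Le^{-(1-\eta)d^2/4})$. Lemma 4(i), (8) and (9) give the same bound for the second term.

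Finally,

$$(1-\eta)d^2/2=(1-\eta)^3(1-4\eta)^2\tau^2/8\ge(1-11\eta)\tau^2/8 .$$

By (7) and $\tau\to\infty$, the error is $o_P(m)$.

At a central point, $\nu(I_b)$ is the size of the cluster within $2\eta T$ of $b$. By Step 1 and (IN1-$m$), the winning cluster is $\mathcal V$ with probability tending to one. ∎

### A.3. Proof of Theorem 1

At most five grid points lie within $2\eta T$ of $t_0$. By Lemma 1, it suffices to analyse the estimator with $\widehat b$ replaced by any one of them, provided that the leading term does not depend on the choice. After this replacement, $\widehat{\mathcal V}$ and $w$ are fixed under our conditioning.

Let $w^*_{\mathcal V}=(Q_{\mathcal V\mathcal V})^{-1}\gamma_{\mathcal V}$, with $w^*_j=0$ elsewhere. Put $\mathcal I=w^{*\top}\gamma$, so that $\mathcal I\asymp\|\gamma_{\mathcal V}\|_2^2$ and $\|w^*\|_2\asymp\|\gamma_{\mathcal V}\|_2$.

**Step 1. The weights.** In this step, probabilities also refer to the pilot sample.

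We have $|\widetilde\Gamma_j-\beta\widetilde\gamma_j-\pi_j|\le C\sigma E_j$. A valid $j\notin\widehat{\mathcal V}$ has $|\widetilde\beta_j-\beta|\ge0.48T\widehat h$. An invalid $j\in\widehat{\mathcal V}$ has $|\widetilde\Gamma_j-\beta\widetilde\gamma_j|\le0.6|\pi_j|$. By (4), with probability tending to one,

$$\widehat{\mathcal V}\triangle\mathcal V\subseteq B:=\{j\in\mathcal S:\sigma E_j\ge c|\gamma_j|\max(\tau h,|\beta_j-\beta|)\}.$$

The set $B$ is independent of $Q$. Since $h\ge c\sigma/(\sqrt n\delta_{\min})$, Lemma 2(i) gives $P(j\in B,\mathcal A)\le C/(r\tau^2)\to0$. Hence $\|w_B^*\|_2$ and $\|(Qw^*)_B\|_2$ are $o_P(\|\gamma_{\mathcal V}\|_2)$.

The clusters are $\tau h$ apart and have at most $|\mathcal V|$ members. Therefore

$$E\big(1_{\mathcal A}\|\gamma_{B\setminus\mathcal V}\|_2^2\big)\le\frac{C\sigma^2}{n_0}\sum_{j\in\mathcal S\setminus\mathcal V}\frac1{(\beta_j-\beta)^2}\le\frac{C|\mathcal V|\delta_{\min}^2}{r\tau^2}=o(\|\gamma_{\mathcal V}\|_2^2).$$

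Let $w^\circ$ be $w^*$ with its entries outside $\widehat{\mathcal V}$ set to zero. On the coordinates in $\widehat{\mathcal V}$,

$$Q(w-w^\circ)=(\widetilde\gamma-\gamma)+(\gamma-Qw^*)+Q(w^*-w^\circ).$$

The middle term vanishes on $\mathcal V$. The preceding bounds and (4) give

$$\|w-w^*\|_2=o_P(\|\gamma_{\mathcal V}\|_2),\qquad w^\top\widetilde\gamma=\{1+o_P(1)\}\mathcal I . \tag{10}$$

Moreover, every $j\in B$ has $|\beta_j-\beta|\le C\sigma E_j/\delta_{\min}=o_P(\sigma)$. So $\sigma(\beta_j)/\sigma\to1$ in probability, uniformly over $\widehat{\mathcal V}$.

**Step 2. The fitted atom.** Put

$$\omega_j=w_j\widetilde\gamma_j,\qquad\nu=\sum_j\omega_j\delta_{t_j},\qquad\varrho=\frac{\sigma}{\widehat h\sqrt{n\mathcal I}}\le C .$$

By Step 1, $a:=\nu(\{t_0\})=\{1+o_P(1)\}\mathcal I$ and $(\sum_j\omega_j^2v_j^2)^{1/2}=O_P(\varrho\mathcal I)$. Since $\nu\in\mathcal M$, (6) shows that $\|\widehat f-k\nu\|$ and $\|k\widehat\nu-k\nu\|$ are both $O_P(\varrho\mathcal I/R)$. Lemma 4(ii) then yields

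$$\widehat t-t_0=O_P(\varrho),\qquad\widehat a=\{1+o_P(1)\}\mathcal I .$$

**Step 3. The final correction.** Let

$$F_b(t)=R^2\langle k(t),k'(b)\rangle=(t-b)e^{-(t-b)^2/(2R^2)},$$

extended holomorphically in $t$. Then

$$R^2\langle\widehat f-k\widehat\nu,k'(\widehat t)\rangle=R^2\langle\widehat f-k\nu,k'(\widehat t)\rangle+\int F_{\widehat t}\,d(\nu-\widehat\nu).$$

In the first term, replacing $\widehat t$ by $t_0$ costs $O_P(\varrho^2\mathcal I/R)=o_P(\varrho\mathcal I)$, by the bound on $k''$.

In the integral, the pair $\{t_0,\widehat t\}$ contributes $a(t_0-\widehat t)\{1+o_P(1)\}$. All other hulls are at distance at least $T/2$ from $\widehat t$. By Lemma 4(i), they contribute $O_P(\varrho\mathcal I e^{-cT})$. Consequently,

$$\widehat\beta/\widehat h-t_0=\widehat a^{-1}\sum_j\omega_j\{[F_{t_0}]_j-F_{t_0}(t_j)\}+o_P(\varrho). \tag{11}$$

For invalid $j$, use $|F_{t_0}(t+u)-F_{t_0}(t)|\le|u|e^{3|u|^2/R^2}$. By Lemma 3 and (10), these instruments contribute $o_P(\varrho\mathcal I)$ to the sum.

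For valid $j$, use $|F_{t_0}(t_0+u)-u|\le|u|^3R^{-2}e^{|u|^2/R^2}$. By (5), Lemma 3 applies to $\omega_j\{F_{t_0}(t_0+u_j(z))-\ell_j(z)\}$ with $A_j=o(1)|\omega_j|v_j$. The corrected score of $\ell_j$ is

$$\ell_j(\xi_j)=(\widehat\Gamma_j-\beta\widehat\gamma_j)/(\widehat h\gamma_j).$$

Combining this with (4), (10) and (11) gives

$$\widehat\beta-\beta=\mathcal I^{-1}w^{*\top}(\widehat\Gamma-\beta\widehat\gamma)+o_P\big(\sigma/\sqrt{n\mathcal I}\big).$$

The leading term does not depend on the grid point. Its conditional law is $N(0,\widehat\sigma(\beta)^2/(n_1\mathcal I))$.

Since $n\mathcal I\to\infty$, we have $\widehat\beta-\beta=o_P(\sigma)$, and so $\widehat\sigma(\widehat\beta)/\sigma\xrightarrow{p}1$. With (10), this proves asymptotic normality. Finally, $n_1/n\to1$, and Lemma 2(ii) gives $\mathcal I\ge\{1-o_P(1)\}\gamma_{\mathcal V}^\top(\Omega_{\mathcal V\mathcal V})^{-1}\gamma_{\mathcal V}$. This proves the bound on $\widehat{\mathrm{SE}}$. ∎

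### A.4. Proof of Theorem 2

In each part we fix $\mathcal S$. Then $\Gamma_j=\beta_j$ on $\mathcal S$, and $D$ carries no information about $\Gamma$.

For any fixed $K>1$, the full-sample Gram matrix of $Z_{\mathcal S}$ is at most $KI$ with probability tending to one. On this event, the least squares estimator of $\Gamma_{\mathcal S}$, which is sufficient, can be generated by adding independent noise to

$$X^\dagger\sim N(\Gamma_{\mathcal S},I/(Kn)).$$

It therefore suffices to bound divergences for $X^\dagger$.

**Part (a).** Let $\tau_0\ge1$ bound $\tau$, and write $z=z_{1-\alpha/2}$. Suppose an interval with the stated properties exists.

First let all $L$ instruments be valid, and draw $\sqrt{nL}\,\beta$ uniformly from $[-n^{1/4},n^{1/4}]$. Let $\bar\beta$ be the least squares coefficient of $Y$ on $\sum_{j\in\mathcal S}Z_j$. The posterior of $\beta$ is within total variation distance $o_P(1)$ of $N(\bar\beta,1/(nL))$.

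Let $U$ be $\sqrt{nL}$ times the distance from the midpoint of the interval to $\bar\beta$. The posterior coverage is at most $\Phi(U+z)-\Phi(U-z)+o_P(1)$. This function of $U$ has its unique maximum $1-\alpha$ at zero, so the coverage requirement forces $U\xrightarrow{p}0$.

Now set $\pi_j=2\tau_0/\sqrt n$ on a uniformly random subset $A\subset\mathcal S$ of size $k_0=\lceil\sqrt L\rceil$. These models lie in $\mathcal P_n$ for large $n$. Take $K=2$ and let $A'$ be an independent copy of $A$. For each $\beta$, the second moment of the likelihood ratio against the all-valid model is at most

$$E\,e^{8\tau_0^2|A\cap A'|}\le\exp\{(k_0^2/L)(e^{8\tau_0^2}-1)\}=O(1).$$

By contiguity, both $U\xrightarrow{p}0$ and the bound on the length persist.

However, $\sqrt{nL}(\bar\beta-\beta)$ is now asymptotically normal with variance one and mean $2\tau_0k_0/\sqrt L\ge2\tau_0$. The average coverage is thus at most $\Phi(2\tau_0+z)-\Phi(2\tau_0-z)+o(1)$. This stays below $1-\alpha$, a contradiction.

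**Part (b).** Fix a small $b_*>0$ and take $K=1+b_*^2$. We use the three ratios $0$, $d=\tau\sqrt{K/n}$ and $b_*$. They satisfy (IN3-$\tau$) for large $n$.

Give each of $L_0=\lfloor L/4\rfloor$ instruments the ratio $0$ or $d$, by independent fair coins. Let $N$ be the number with ratio $0$, and let $X$ be the corresponding part of $X^\dagger$. The two possible laws of a coordinate of $X$ share a common component of mass $q=2\Phi(-K\tau/2)$. If $b_*$ is small enough, $L_0q/m^2\to\infty$.

Reveal which coordinates came from the common component, and reveal the labels of all the others. If $B$ coordinates came from it, then $N$ is conditionally a shifted $\mathrm{Bin}(B,1/2)$ variable. Since $B\sim\mathrm{Bin}(L_0,q)$,

$$\mathrm{TV}\{(X,N),(X,N+2m)\}\le E\min(1,2m/\sqrt B)\to0 .$$

Let $p_j=P(N=j)$, and let $P_j$ be the law of $X$ given $N=j$. The last display and its marginal version for $N$ imply

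$$\sum_{j\ge2m}p_j\,\mathrm{TV}(P_j,P_{j-2m})\to0 .$$

Also $P(N\ge2m)\to1$. So there is a sequence $j\in[2m,L_0]$ with $\mathrm{TV}(P_j,P_{j-2m})\to0$.

Add $L_0$ instruments with ratio $0$ and $L_0+j-m$ instruments with ratio $b_*$. There are at most $L$ instruments in total. Under $P_j$, the cluster at $0$ wins by at least $m$. Under $P_{j-2m}$, the cluster at $b_*$ wins by at least $m$.

We thus have two mixtures of models in $\mathcal P_n$, with effects $0$ and $b_*$, whose total variation distance tends to zero. The claim follows.

**Part (c).** We use moment matching, as in Wu and Yang [2020]. It suffices to take $\tau^2=c_1\log L$. Let $K=2$, and measure ratios in units of $(2n)^{-1/2}$.

Put $T_0=2\tau$ and $k_0=\lfloor(\log L)/10\rfloor$. Take the nodes $y_i=T_0(2+i/k_0)$, $0\le i\le k_0$, with Lagrange polynomials $l_i$. On $[0,T_0]$,

$$\sum_i|l_i'|\le\frac{k_0}{T_0}\sum_i\frac{(3k_0)^{k_0}}{i!\,(k_0-i)!}\le\frac{k_0}{T_0}e^{3k_0}.$$

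Let $d=T_0e^{-3k_0}/(10k_0)$ and $a_i=l_i(d)-l_i(0)$. Then $\sum_i|a_i|\le1/10$. The measures

$$\delta_0+\sum_ia_i^+\delta_{y_i}\qquad\text{and}\qquad\delta_d+\sum_ia_i^-\delta_{y_i}$$

have equal moments of orders $0,\dots,k_0$. Normalize them to probability measures, and draw the $L$ ratios independently from one or the other. With probability tending to one, the resulting models lie in the enlarged class, with effects $0$ and $d$ respectively.

By the Hermite expansion, the convolutions of the two measures with $N(0,1)$ are within total variation distance

$$\Big\{\sum_{i>k_0}\frac{(3T_0)^{2i}}{i!}\Big\}^{1/2}\le2L^{-2}$$

if $c_1$ is small enough. So the two laws of $X^\dagger$ are within $2/L$. Since $d\ge L^{-0.3}/\log L\gg L^{-1/3}$, the claim follows. ∎

## B. Proofs of Extra Lemmas

### B.1. Proof of Lemma 2

**Part (i).** By Bernstein's inequality, the entrywise maxima of $\widehat\Sigma_0-\Sigma$, $\widehat\Sigma_0\Omega-I$ and $W^\top\epsilon/n_0$ are $O_P(\sqrt{\log p/n_0})=o_P(\lambda)$. Also $\max_j(\Omega\widehat\Sigma_0\Omega)_{jj}\le2M$ with probability tending to one.

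Since $s\lambda\to0$, the inequality $u^\top\widehat\Sigma_0u\ge\|u\|_2^2/M-\lambda\|u\|_1^2$ gives the restricted eigenvalue condition. Each column of $\theta$ has at most $4s$ nonzero entries. The basic inequality for the Lasso [Bickel et al., 2009] then bounds the $\ell_1$ error of each column by $Cs\lambda$, and its mean squared prediction error by $Cs\lambda^2$. By (3), $s\lambda^2=o(n_0^{-1/2})$. Hence $\widehat\Theta-\Theta=O_P(n_0^{-1/2})$.

The column $\Omega_{\cdot j}$ is feasible for $\widehat u_j$, so $\widehat u_j^\top\widehat\Sigma_0\widehat u_j\le2M$. Thus $\widetilde\theta_j-\theta_j$ is the sum of two terms. One is conditionally centred Gaussian with covariance at most $CI/n_0$. The other is a remainder of size at most $Cs\lambda^2$.

This gives the event $\mathcal A$, as well as $\max_{j\le p_z}E_j=O_P(\sqrt{\log p_z/n_0})$. The remaining claims follow from (3).

**Part (ii).** For any $k_n=o(n/\log p)$,

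$$\max_{|J|\le k_n}\|\widehat\Sigma_{JJ}-\Sigma_{JJ}\|_{\rm op}=o_P(1).$$

This follows from a union bound over $J$ and the sub-Gaussian deviation bound $C\sqrt{(|J|+x)/n}$, which fails with probability at most $2e^{-x}$ when $|J|+x\le n$ [Vershynin, 2012, Remark 5.40].

So long as $|J|\le k_n$, we therefore have

$$(2M)^{-1}I\preceq Q\preceq\{1+o(1)\}(\Sigma_{JJ}^{-1})_{\mathcal S\mathcal S}\preceq\{1+o(1)\}\Omega_{\mathcal S\mathcal S}.$$

In particular, $\operatorname{tr}Q\le2ML$.

Adding $l$ to $J$ increases $Q$ by $c_lc_l^\top/d_l$, where $0<d_l\le\widehat\Sigma_{ll}\le2M$ is the residual second moment of $W_l$. Each step thus raises the trace by at least $L\log p/(2Mrn)$. The algorithm stops within $4M^2rn/\log p$ steps, and we can take $k_n=L+4M^2rn/\log p+1$.

**Part (iii).** Given the pilot sample and the main design, $(\widehat\theta_j)_{j\in\mathcal S}$ is exactly Gaussian with covariances $Q_{jl}\Theta/n_1$. Its bias is $\sum_{l\notin J}c_l(\theta_l-\theta_l^{\rm L})$, with $\theta_l$ read as a row. By the stopping rule and (3), $\sqrt n$ times the Frobenius norm of this bias is

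$$O_P\big(\sqrt{L\log p/r}\cdot s\lambda\big)=O_P\Big(\frac{\sqrt L\,s\log p}{r^{3/2}\sqrt n}\Big)=o_P(1).$$

Also $L\|\widehat\Theta-\Theta\|^2=O_P(L/n_0)=o_P(1)$. The Kullback–Leibler divergence between the two Gaussian laws is therefore $o_P(1)$, and Pinsker's inequality applies. ∎

### B.2. Proof of Lemma 3

Drop the index $j$, and expand $f-f(0)=\sum_{l\ge1}f^{(l)}$ into homogeneous polynomials. Let $N=\lfloor\kappa\rho^2\rfloor$ and $P=\sum_{l\le N}f^{(l)}$.

For $l\le N$, Cauchy's estimate at radius $\sqrt{l/\kappa}$ gives, for all $z\in\mathbb C^2$,

$$\|f^{(l)}(z)\|\le A|z|^l(e\kappa/l)^{l/2}\le Ae^{\kappa|z|^2/2}. \tag{12}$$

Cauchy's estimate at radius $\rho$ gives, for $|z|\le\rho/3$,

$$\|f(z)-f(0)-P(z)\|\le Ae^{\kappa\rho^2/2}\sum_{l>N}3^{-l}\le CAe^{-\kappa\rho^2/2}.$$

Let $H(\xi)=E_\zeta P(\xi+i\zeta)$, with no truncation of $\zeta$. By (12), removing the truncation changes the expectation of $P$ by at most

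$$CNA\,e^{\kappa|\xi|^2/2}e^{-(1-\kappa)\rho^2/32}.$$

Hence, on $\mathcal E$,

$$\|\bar f-f(0)-H(\xi)\|\le CAe^{-c\rho^2}. \tag{13}$$

Write $P(z)=\sum_ac_az^a$ with multi-indices $a$. Then $H=\sum_ac_a\mathrm{He}_a$, where $\mathrm{He}_a$ are the Hermite polynomials.

Let $Z$ be a standard complex Gaussian vector in $\mathbb C^2$, so that $E|Z|^{2l}=(l+1)!$. By (12),

$$\sum_{|a|=l}a!\,\|c_a\|^2=E\|f^{(l)}(Z)\|^2\le A^2(l+1)!\,(e\kappa/l)^l\le CA^2l^{3/2}\kappa^l .$$

Summing over $l$ gives $\sum_aa!\,\|c_a\|^2\le CA^2$.

Now restore the index $j$. We have

$$E\{\mathrm{He}_a(\xi_j)\mathrm{He}_{a'}(\xi_{j'})\}=a!\,\mathcal R_{jj'}^{|a|}\,1(a=a').$$

By the Schur product theorem, every entrywise power of the correlation matrix $\mathcal R$ has operator norm at most $\|\mathcal R\|_{\rm op}$. Therefore $E\|\sum_jH_j(\xi_j)\|^2\le C\sum_jA_j^2$.

The squared sum of the remainders in (13) is at most $CLe^{-2c\rho^2}\sum_jA_j^2$. Since $Le^{-2c\rho^2}\to0$, the lemma follows. ∎

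### B.3. Proof of Lemma 4

Both supports are $T$-separated, so each atom has at most one partner. Atoms in different groups are more than $T/4$ apart, and no atom lies inside the hull of another group.

Write the part of $\nu-\nu'$ on $H_q$ as $\mu_q=a\delta_x-a'\delta_{x'}$. For a singleton, one of the masses is zero and $x'=x$. Define

$$N_q^2=(a-a')^2+(a^2+a'^2)\min\{(x-x')^2/R^2,1\}.$$

With $g=e^{-(x-x')^2/(2R^2)}$, we have

$$\|k\mu_q\|^2=g(a-a')^2+(1-g)(a^2+a'^2)\ge cN_q^2 .$$

Also, from $\int G\,d\mu_q=(a-a')G(x)+a'\{G(x)-G(x')\}$,

$$\Big|\int G\,d\mu_q\Big|\le CN_q\sup_{H_q}(|G|+R|G'|). \tag{14}$$

Applying (14) in each argument of the Gaussian kernel gives

$$|\langle k\mu_q,k\mu_{q'}\rangle|\le CN_qN_{q'}\exp\{-\operatorname{dist}(H_q,H_{q'})^2/(4R^2)\}.$$

The hulls are more than $T/4$ apart and $T/R\to\infty$. So the off-diagonal terms sum to $o(1)\sum_qN_q^2$, and

$$\sum_qN_q^2\le C\Delta^2 .$$

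Part (i) follows from (14) and the Cauchy–Schwarz inequality. Part (ii) follows from $N_q\le C\Delta$ and the definition of $N_q$. ∎
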